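# A short proof of convergence for payoff-based matrix multiplicative weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotidis, Mertikopoulos, Bambos and Blanchet gave three guarantees for matrix multiplicative weights with scalar feedback in quantum games: rates $T^{-1/2}$ and $T^{-1/4}$ in zero-sum games, and local convergence to variationally stable equilibria in general games. We prove all three from two elementary lemmas. The new point is that, near a stable equilibrium, the spectral gap of the score matrices grows linearly in the accumulated step size. One deterministic inequality, evaluated at two points, then gives both stability and convergence. The argument also improves the constants, gives a local convergence rate, and closes two gaps in the original local proof.

## 1. Setting and statements

### Games

Player $i\in\{1,\dots,N\}$ chooses a density matrix $X^i$ of size $d_i\ge2$. Superscripts on matrices denote players, and $\mathcal X$ is the set of profiles $X=(X^1,\dots,X^N)$. On tuples of Hermitian matrices we use the inner product $\langle A,A'\rangle=\sum_i\operatorname{tr}(A^iA'^i)$ and its norm. For $X,P\in\mathcal X$ we have $\|X\|\le\sqrt N$ and $\|X-P\|\le\sqrt{2N}$.

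A referee applies a fixed measurement with finitely many outcomes to $X^1\otimes\dots\otimes X^N$. On outcome $\omega$, player $i$ receives $U_i(\omega)$. The mean payoff $u_i(X)$ is linear in each $X^j$. So there is a traceless Hermitian matrix $V^i(X)$, independent of $X^i$, such that
$$u_i(P^i;X^{-i})-u_i(X)=\langle V^i(X),P^i-X^i\rangle. \tag{1}$$
This is the traceless part of the payoff gradient in [1]. Fix positive constants $B,G,L$ with
$$|U_i(\omega)|\le B,\qquad |u_i(X)-u_i(P)|\le G\|X-P\|,\qquad \|V^i(X)-V^i(P)\|\le L\|X-P\|.$$
Section 6 explains why $B$ has to refer to the realized payoffs. Put
$$D_i=d_i^2-1,\quad r_i=\frac1{\sqrt{d_i(d_i-1)}},\quad H=\sum_i\log d_i,\quad d=\max_i d_i\ \le\ D=\max_iD_i.$$

### The algorithm of [1]

Fix step sizes $\gamma_t>0$, radii $0<\delta_t\le\min_i r_i$, and initial Hermitian scores $Y_1$. The iteration is
$$X_t=Q(Y_t),\qquad Y_{t+1}=Y_t+\gamma_t\hat V_t,\qquad\text{where } Q(Y)^i=\frac{e^{Y^i}}{\operatorname{tr}e^{Y^i}}.$$

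To define $\hat V_t$, drop the index $t$. Each player independently draws $Z^i$ uniformly from the $2D_i$ signed elements of an orthonormal basis of the traceless Hermitian matrices. Any such basis will do. Let
$$\tilde X^i=(1-\delta/r_i)X^i+(\delta/r_i)\,I/d_i.$$
The two-point and one-point estimators are
$$\hat V^i=\frac{D_i}{2\delta}\big[u_i(\tilde X+\delta Z)-u_i(\tilde X-\delta Z)\big]Z^i, \tag{2P}$$
$$\hat V^i=\frac{D_i}{\delta}\,U_i(\omega)\,Z^i,\qquad\omega\text{ measured at }\tilde X+\delta Z. \tag{1P}$$

The queried profiles are feasible. Indeed, if $\lambda$ is an eigenvalue of $Z^i$, the other eigenvalues have sum $-\lambda$ and sum of squares $1-\lambda^2$. Cauchy–Schwarz gives $\lambda^2\le(d_i-1)(1-\lambda^2)$, that is, $r_i|\lambda|\le1/d_i$. So $\tilde X^i\pm\delta Z^i$ is a convex combination of the density matrices $X^i$ and $I/d_i\pm r_iZ^i$.

### Results

For a two-player zero-sum game, write $u=u_1=-u_2$ and
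$$\Gamma(X,P)=u(P^1,X^2)-u(X^1,P^2).$$
The error measure in [1] is $\operatorname{Gap}(X)=\Gamma(X,X_*)$, for a fixed equilibrium $X_*$. We also treat the usual duality gap, $\operatorname{Gap}^+(X)=\max_{P\in\mathcal X}\Gamma(X,P)\ge\operatorname{Gap}(X)$.

**Theorem A (zero-sum games).** *Let $Y_1=0$, $\gamma_t=\gamma$, $\delta_t=\delta$, and $\bar X_T=\frac1T\sum_{t\le T}X_t$. Then*
$$\mathbb E\operatorname{Gap}(\bar X_T)\le\frac H{\gamma T}+4dL\delta+\begin{cases}2D^2G^2\gamma&\text{for (2P)},\\ D^2B^2\gamma/\delta^2&\text{for (1P)}.\end{cases}$$
*The parameter choices of [1] give the following, whenever their $\delta$ is admissible.*

- *For (2P), let $q=\sqrt{H/(8T)}$, $\gamma=q/(DG)$ and $\delta=Gq/L$. Then $\mathbb E\operatorname{Gap}^+(\bar X_T)\le22\,DGq$.*
- *For (1P), let $q=(H/(2T))^{1/4}$, $\gamma=q^3/(2D\sqrt{BL})$ and $\delta=\frac q2\sqrt{B/L}$. Then $\mathbb E\operatorname{Gap}^+(\bar X_T)\le14\,D\sqrt{BL}\,q$.*

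This contains Theorems 2 and 3 of [1]. They have $16D$, $8$ and $2$ in place of our coefficients $4d$, $2$ and $1$. Their tuned bounds have $32$ and $16$ in place of $22$ and $14$, and concern only $\operatorname{Gap}$.

An equilibrium $X_*$ of an $N$-player game is *variationally stable* if
$$\langle V(X),X-X_*\rangle<0\quad\text{for all }X\ne X_*\text{ in some neighbourhood of }X_*\text{ in }\mathcal X. \tag{VS}$$

**Theorem B (general games).** *Let $X_*$ be variationally stable and let $\eta\in(0,1)$. Use (1P) with*
$$\sum_t\gamma_t=\infty,\qquad\sum_t\gamma_t\delta_t<\infty,\qquad\sum_t\gamma_t^2/\delta_t^2<\infty,$$
*and put $\tau_t=\sum_{s<t}\gamma_s$. There are a neighbourhood $\mathcal U$ of $X_*$ and a constant $C$ such that, whenever $X_1\in\mathcal U$, with probability at least $1-\eta$,*
$$\|X_t-X_*\|^2\le\frac{C\,\big(1-\langle X_*,\log X_1\rangle\big)}{\tau_t}\qquad\text{for all }t\ge2.$$
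*In particular, $\mathbb P(X_t\to X_*)\ge1-\eta$.*

The numerator is finite because $X_1=Q(Y_1)$ is positive definite. The last sentence is Theorem 4 of [1]. A rate was left open there.

## 2. Previous work and what is new

With exact gradients, Jain and Watrous [2] obtained the rate $T^{-1/2}$ in zero-sum quantum games. Vasconcelos et al. [3] improved it to $T^{-1}$ with an optimistic method. For the payoff-based algorithm above, the only proof I know is in [1, Appendices A–D]. Its local part follows the standard stochastic approximation approach to variational stability [4, 5].

| Step | Proof in [1] | Proof here |
|---|---|---|
| Feasibility | Explicit basis and six cases | One use of Cauchy–Schwarz |
| Energy inequality | Cited strong convexity of entropy, quantum Pinsker inequality, three-point identity | One second derivative |
| Estimator bias | Three Taylor-expansion arguments | One exact identity |
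| Local convergence | Three maximal inequalities, a subsequence argument, the Robbins–Siegmund theorem | One maximal inequality, then inequality (8) used twice |

The main new ingredient is the spectral-gap inequality (8), together with the use of the *initial point* as comparator to prove stability. Beyond calculus and linear algebra, we use only Duhamel's formula and Kolmogorov's maximal inequality. Both are stated where they are used.

Several ingredients have precedents.

- Bounding the second derivative of log-trace-exp directly follows Nesterov [6].
- Lemma 2 is a multilinear version of the smoothing identity of Flaxman, Kalai and McMahan [7].
- Section 4 is the usual passage from regret to equilibrium [8].
- The link between stability and purity in quantum games appears in [9].
- Linear growth of score differences is a known tool for finite games [10]. It also appears in a qubit example for the optimistic method [11].

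## 3. Two lemmas

Write $\lambda_1\ge\lambda_2\ge\cdots$ for eigenvalues. For $P\in\mathcal X$, define the *energy* and the *spectral gap* by
$$F(P,Y)=\sum_i\log\operatorname{tr}e^{Y^i}-\langle Y,P\rangle,\qquad g(Y)=\min_i\big[\lambda_1(Y^i)-\lambda_2(Y^i)\big].$$
Equivalently, $F(P,Y)=-\langle P,\log Q(Y)\rangle$. Hence $F\ge0$ and $F(P,0)=H$. Also $F(Q(Y),Y)\le H$, because a probability vector of length $d_i$ has entropy at most $\log d_i$.

**Lemma 1.** *For $X=Q(Y)$, every $P\in\mathcal X$ and every Hermitian tuple $A$,*
$$F(P,Y+A)\le F(P,Y)+\langle A,X-P\rangle+\tfrac12\|A\|^2, \tag{2}$$
$$g(Y)\,\|X-P\|^2\le4\big(F(P,Y)+H\big). \tag{3}$$

*Proof.* It suffices to treat one player and sum.

Let $W=Y+sA$ and $f(s)=\operatorname{tr}e^W$. Duhamel's formula $\frac{d}{ds}e^W=\int_0^1e^{vW}Ae^{(1-v)W}dv$ gives $f'=\operatorname{tr}(Ae^W)$. In an eigenbasis of $W$ it also gives
$$f''=\sum_{j,k}|A_{jk}|^2\int_0^1e^{v\lambda_k(W)+(1-v)\lambda_j(W)}\,dv\le\|A\|^2e^{\lambda_1(W)}\le\|A\|^2f.$$
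Thus $(\log f)'(0)=\langle A,X\rangle$ and $(\log f)''\le f''/f\le\|A\|^2$. Integrating twice proves (2).

Let $E$ be the projector onto a top eigenvector of $Y$. Then $Y\preceq\lambda_1(Y)I-g(Y)(I-E)$, so
$$F(P,Y)\ge\lambda_1(Y)-\langle Y,P\rangle\ge g(Y)\big(1-\langle E,P\rangle\big)\ge\tfrac12g(Y)\|P-E\|^2.$$
The last step uses $\|P\|\le1=\|E\|$. Apply this bound to both $P$ and $X$. Since $\|X-P\|^2\le2\|X-E\|^2+2\|P-E\|^2$ and $F(X,Y)\le H$, we get (3). ∎

Let $\mathbb E_t$ denote expectation given the history before round $t$.

**Lemma 2.** *Both estimators satisfy $\mathbb E_t\hat V_t=V(\tilde X_t)$.*

*Proof.* Drop the index $t$. The $Z^j$ are independent and centred, and $u_i$ is multilinear. So averaging $u_i(\tilde X+\delta Z)$ over all $Z^j$ with $j\ne i$ gives exactly
$$u_i(\tilde X)+\delta\langle V^i(\tilde X),Z^i\rangle.$$
Multiply by $(D_i/\delta)Z^i$ and average over $Z^i$. The first term vanishes, and the second becomes the expansion of $V^i(\tilde X)$ in the orthonormal basis.

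This proves the claim for (1P), because $U_i(\omega)$ has conditional mean $u_i(\tilde X+\delta Z)$. It also proves it for (2P), because $Z$ and $-Z$ have the same law. ∎

We record the consequences. Write
$$\hat V_t=V(X_t)+b_t+\zeta_t,\qquad b_t=V(\tilde X_t)-V(X_t).$$
Since $\|X^i-I/d_i\|\le1$ and $1/r_i\le d$, we have $\|\tilde X_t-X_t\|\le\sqrt N\,d\,\delta_t$. Directly from the definitions, $\|\hat V_t\|\le\sigma_t$, where
$$\sigma_t=NDG\ \text{ for (2P)},\qquad\sigma_t=\sqrt N\,DB/\delta_t\ \text{ for (1P)}.$$
With Lemma 2, these bounds give
$$\|b_t\|\le NdL\delta_t,\qquad\mathbb E_t\zeta_t=0,\qquad\mathbb E_t\|\zeta_t\|^2\le\sigma_t^2. \tag{4}$$
Finally, summing (2) shows that on every sample path and for every $P\in\mathcal X$,
$$F(P,Y_t)\le F(P,Y_1)+\sum_{s<t}\gamma_s\langle\hat V_s,X_s-P\rangle+\tfrac12\sum_{s<t}\gamma_s^2\sigma_s^2. \tag{5}$$

## 4. Proof of Theorem A

Here $N=2$ and $\sigma_t=\sigma$ is constant. By (1), $\langle V(X),P-X\rangle=\Gamma(X,P)$, which is linear in $X$. Take $t=T+1$ in (5) and divide by $\gamma T$. Using $F\ge0$, $F(P,0)=H$, $\|X_t-P\|\le2$ and (4), we obtain
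$$\Gamma(\bar X_T,P)\le\frac H{\gamma T}+\frac{\gamma\sigma^2}2+4dL\delta+\frac1T\sum_{t\le T}\langle\zeta_t,X_t-P\rangle.$$
For $P=X_*$ the last term has mean zero. This proves both bounds on $\operatorname{Gap}$.

For $\operatorname{Gap}^+$, maximize over $P$ before taking expectations. Martingale differences are orthogonal, so the last term now contributes at most
$$\frac{\sqrt2}{T}\,\mathbb E\Big\|\sum_{t\le T}\zeta_t\Big\|\le\sigma\sqrt{2/T}.$$
Substitute the tuned parameters, using $d\le D$ and $H\ge\log4>1$. For (2P), the four terms are at most $8,2,4,8$ times $DGq$. For (1P), they are at most $4,2,2,6$ times $D\sqrt{BL}\,q$. The sums are $22$ and $14$. ∎

## 5. Proof of Theorem B

None of the constants $c,M,S,K,K'$ below depends on $Y_1$.

**Step 1: the equilibrium has a spectral gap.** Apply (VS) to deviations of player $i$ alone. Since $V^i$ does not depend on $X^i$, the point $X_*^i$ is a strict local maximizer of the linear function $\langle V^i(X_*),\cdot\rangle$ on density matrices. It is therefore the unique global maximizer. So $V^i(X_*)$ has a simple top eigenvalue, and $X_*^i$ is the corresponding rank-one projector.

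Put $c=g(V(X_*))/2>0$. Choose a ball $\mathcal B\subset\mathcal X$ around $X_*$ on which (VS) holds, so small that
$$\varphi^\dagger V^i(X)\varphi-w^\dagger V^i(X)w\ge c \tag{6}$$
for all $i$, all $X,X'\in\mathcal B$, every unit top eigenvector $\varphi$ of $X'^i$, and every unit vector $w\perp\varphi$. Such a ball exists by continuity and compactness of the unit sphere, since the left side is at least $2c$ when $X=X'=X_*$. Let $M=\max_{\mathcal X}\|V\|$.

**Step 2: the accumulated error is bounded.** Let $S=\sum_t\gamma_t^2\sigma_t^2<\infty$. Kolmogorov's inequality says that a square-integrable martingale $m_t$ in a Euclidean space satisfies
$$\mathbb P\big(\sup_t\|m_t\|>a\big)\le a^{-2}\sup_t\mathbb E\|m_t\|^2.$$
Apply it to $m_t=\sum_{s<t}\gamma_s\big(\zeta_s,\langle\zeta_s,X_s\rangle\big)$, for which (4) gives $\mathbb E\|m_t\|^2\le(N+1)S$. Adding the bias terms, we find that with probability at least $1-\eta$,
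$$\Big\|\sum_{s<t}\gamma_s(b_s+\zeta_s)\Big\|\le K\quad\text{and}\quad\Big|\sum_{s<t}\gamma_s\langle b_s+\zeta_s,X_s\rangle\Big|\le K\qquad\text{for all }t, \tag{7}$$
where $K=\sqrt{N+1}\,\big(\sqrt{S/\eta}+NdL\sum_t\gamma_t\delta_t\big)$.

Fix a sample path satisfying (7). The rest of the proof is deterministic, and $K$ need not be small.

**Step 3: the main inequality.** Suppose that $t\ge2$ and $X_1,\dots,X_{t-1}\in\mathcal B$.

Let $\varphi$ be a unit top eigenvector of $Y_1^i$, and hence of $X_1^i$. Choose a unit vector $w\perp\varphi$ in the span of the top two eigenvectors of $Y_t^i$. Then
$$\lambda_1(Y_t^i)-\lambda_2(Y_t^i)\ge\varphi^\dagger Y_t^i\varphi-w^\dagger Y_t^iw.$$
Substitute $Y_t=Y_1+\sum_{s<t}\gamma_sV(X_s)+\sum_{s<t}\gamma_s(b_s+\zeta_s)$ on the right. The choice of $\varphi$, (6) and (7) bound the three resulting terms, and give
$$g(Y_t)\ge g(Y_1)+c\tau_t-2K.$$

Next, (VS) gives $\langle V(X_s),X_s-P\rangle\le\langle V(X_s),X_*-P\rangle\le M\|P-X_*\|$ for $s<t$. So (5) and (7) yield
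$$F(P,Y_t)+H\le F(P,Y_1)+K'+M\tau_t\|P-X_*\|,$$
where $K'=H+(1+\sqrt N)K+S/2$.

Inserting these two bounds into (3), we obtain, for every $P\in\mathcal X$,
$$\boxed{\ \big(g(Y_1)-2K+c\tau_t\big)\,\|X_t-P\|^2\le4\big(F(P,Y_1)+K'+M\tau_t\|P-X_*\|\big).\ } \tag{8}$$

**Step 4: take $P=X_1$, then $P=X_*$.** Each $X_*^i$ has rank one, so
$$g(Y_1)=\min_i\log\frac{\lambda_1(X_1^i)}{\lambda_2(X_1^i)}\to\infty\qquad\text{as }X_1\to X_*.$$
In particular, $g(Y_1)>2K$ for $X_1$ near $X_*$. Take $P=X_1$ in (8) and use $F(X_1,Y_1)\le H$:
$$\|X_t-X_1\|^2\le\frac{4(H+K')}{g(Y_1)-2K}+\frac{4M}c\|X_1-X_*\|.$$
The right side depends neither on $t$ nor on the sample path, and it tends to $0$ as $X_1\to X_*$. Hence there is a neighbourhood $\mathcal U\subset\mathcal B$ of $X_*$ such that, for $X_1\in\mathcal U$, we have $g(Y_1)>2K$ and this bound forces $X_t\in\mathcal B$. By induction the iterates never leave $\mathcal B$, so (8) holds for all $t\ge2$.

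Now take $P=X_*$ in (8):
$$\|X_t-X_*\|^2\le\frac{4\big(F(X_*,Y_1)+K'\big)}{c\,\tau_t}.$$
Since $F(X_*,Y_1)=-\langle X_*,\log X_1\rangle$ and $\tau_t\to\infty$, the theorem follows. ∎

## 6. Remarks on the original statements

Nothing in this section is needed for the proofs.

**Two gaps in the original local proof.** Theorem 4 of [1] assumes only that $\sum\gamma_t\delta_t$ and $\sum\gamma_t^2/\delta_t^2$ are finite. Its proof additionally requires them to be small in terms of $\eta$.

That proof also uses continuity at $X_*$ of the relative entropy from $X_*$ to $X$, which for pure $X_*$ equals $-\langle X_*,\log X\rangle$. Continuity is used to treat sublevel sets as neighbourhoods, and again to pass from a convergent subsequence to vanishing entropy. It is a known feature of matrices that this continuity fails. Take $X_*=\operatorname{diag}(1,0)$, and let $X_\theta$ be the qubit state with eigenvalue $e^{-1/\theta^3}$ on the vector $(-\sin\theta,\cos\theta)$. As $\theta\downarrow0$ we have $X_\theta\to X_*$, but
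$$-\langle X_*,\log X_\theta\rangle\ge\theta^{-3}\sin^2\theta\to\infty.$$
Section 5 uses neither smallness nor this continuity, so it proves the theorem as stated, with an ordinary neighbourhood.

**The constant $B$.** In [1], $B$ is introduced as a bound on $|u_i|$, but is then used to bound (1P), which contains $U_i(\omega)$. We have followed that use, because the one-point bound is false if $B$ controls only the means.

To see this, take two qubits, $J=\operatorname{diag}(1,-1)$ and $R\ge1$. Use the measurement operators $\frac12(I\pm R^{-1}J\otimes I)$, with payoffs $U_1=-U_2=\pm R$. Then $u(X)=\operatorname{tr}(JX^1)$ does not depend on $R$, and $\operatorname{Gap}(X)=1-\operatorname{tr}(JX^1)$.

Fix $T,\gamma,\delta$ and let $R\to\infty$. In total variation, the first $T$ outcomes tend to independent fair signs that are independent of the directions. With fair signs, $Y_t^1$ has a symmetric law. Since $Q(Y)+Q(-Y)=I$ for traceless $2\times2$ matrices, the mean of $X_t^1$ is then $I/2$. Thus $\mathbb E\operatorname{Gap}(\bar X_T)\to1$ for every $T,\gamma,\delta$, and no bound tending to zero can depend on the mean payoffs alone.
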